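\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1.5in]{geometry}

\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{maincor}{Corollary}
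\newtheorem*{remark}{Remark}

\begin{document}
\title{Subgroups of bounded order and the bordism of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite abelian $p$-group $A$ we prove that the image of the Morava $E$-theory of $A$ in the $E$-theory of its subgroups of order at most $p^m$ is a free module. The proof compares lattices of generalized class functions at height $1$. We also prove Landweber's conjecture on the homological dimension of bordism for the groups $(\Z/p)^m\times\Z/p^k$ with $p$ odd. We do not settle the conjecture for arbitrary abelian groups.
\end{abstract}

\maketitle

\section{Introduction and outline}
A conjecture going back to Landweber \cite{Landweber} predicts that, for a finite abelian $p$-group $A$, the projective dimension of $BP_*(BA)$ over $BP_*$ is the rank of $A$. It holds for cyclic groups \cite{Landweber} and for elementary abelian groups \cite{JW,JWY}. For some groups of rank two there are calculations of the annihilator of the toral class, due to Nakos and Z\'arate (see \cite{Zarate}).

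The conjecture has a companion question in cohomology. Let $E$ be Morava $E$-theory of height $n$. The irreducible components of the spectrum of $E^0(BA)$ are indexed by the subgroups of $A$ of rank at most $n$, and the homology of $BA$ is approximated by the local cohomology of this ring \cite{GS}. Each component is a scheme of level structures, which is flat over $E^0$ by Drinfeld's theorem \cite{Drinfeld}. This says nothing about unions of components. Thus, for a family $\cF$ of subgroups of $A$, we may ask whether the ring
\[
E^0(BA)_{\cF}=\im\Big(E^0(BA)\longrightarrow\prod_{B\in\cF}E^0(BB)\Big)
\]
is a free $E^0$-module. It is torsion free, so the question has content only for $n\geq2$.

We answer this question for a class of families that includes those defined by a bound on the order. Call a nonempty set $\cF$ of subgroups of $A$ a \emph{closed family} if it has the following property: whenever $B\in\cF$ and
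\[
|B'+p^uA|\leq|B+p^uA|\quad\text{for all }u\geq0,
\]
we have $B'\in\cF$. The subgroups of order at most $p^m$ form a closed family.

\begin{thmA}
Let $p$ be any prime, $A$ any finite abelian $p$-group, and $\cF$ a closed family. At every height $n$, the ring $E^0(BA)_{\cF}$ is a free $E^0$-module. Its rank is the number of homomorphisms $\Z_p^n\to A$ with image in $\cF$.
\end{thmA}

\begin{maincor}
Let $I_{\cF}\subset E^0(BA)$ be the ideal generated by the transfers from the members of a closed family $\cF$. The quotient of $E^0(BA)/I_{\cF}$ by its $p$-power torsion is a free $E^0$-module.
\end{maincor}

For the family of proper subgroups, the ring in the corollary is Drinfeld's ring of level structures \cite{AHS}. Already in that case the torsion can be nonzero \cite{BS}. For elementary abelian groups, filtrations closely related to ours appear in \cite{JW} and \cite{StricklandBP}.

For Landweber's conjecture the relevant invariant of a subgroup is its rank, and a bound on the rank does not define a closed family in general. We can treat the rank when $pA$ is cyclic. In that case we show, at all primes, that the conclusion of Theorem A also holds for the subgroups of rank at most $s$. In homology we prove the following.

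\begin{thmB}
Let $p$ be odd and $A=(\Z/p)^m\times\Z/p^k$, with $m\geq0$ and $k\geq1$. Then $BP_*(BA)$ has projective dimension $m+1$ over $BP_*$.
\end{thmB}

This is a partial result on the conjecture. We prove nothing about the projective dimension when $pA$ is not cyclic or when $p=2$.

The proof of Theorem A has three steps.
\begin{itemize}
\item Character theory \cite{HKR} turns $E^0(BA)_{\cF}$ into a ring of polynomial functions on a finite set. For a homocyclic group we cut that set into cells, and obtain a filtration with free quotients in which the members of $\cF$ are interspersed with other subgroups.
\item We move the cells belonging to $\cF$ to the front. Each old quotient is then a sublattice of the new one. Since the old quotient is free, equality can be tested at height $1$, where it becomes a statement about interpolation on a grid.
\item We carry a constant \'etale factor through both steps. This reaches the groups that are not homocyclic.
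\end{itemize}
The comparison of two lattices of class functions at height $1$, and the use of $\G\oplus(\Q_p/\Z_p)^h$ in place of the formal group $\G$, are techniques from \cite{SS}. The proof of Theorem B is independent of Theorem A. It combines Hanke's splitting \cite{Hanke} with a factorization of the $p^k$-series over a ring of level structures.

\paragraph{\emph{Outline}} Section \ref{s:class} collects what we need about class functions. In Section \ref{s:cells} we construct the filtration by cells. In Section \ref{s:height1} we reorder it and prove Theorem A and its corollary. Section \ref{s:rank} treats subgroups of bounded rank when $pA$ is cyclic, and Section \ref{s:dim} contains the proof of Theorem B.

\section{Class functions}\label{s:class}
This section translates Theorem A into a statement about functions on a finite set.

Fix $k\geq1$ and a coordinate on the formal group $\G$ of $E$. Put $\Lambda=(\Z/p^k)^n$ and let $D$ be the ring of full level $p^k$ structures on $\G$. We use the following facts (\cite[\S4]{Drinfeld}, \cite{StricklandSub}).
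\begin{itemize}
\item The ring $D$ is a complete regular local domain, finite and free over $E^0$.
\item There is a homomorphism $\Lambda\to\G(D)$, with coordinates $a\mapsto x_a$, such that for $0\leq j\leq k$ the series $[p^j](z)$ is a unit multiple of $\prod_{a\in\Lambda[p^j]}(z-x_a)$.
\end{itemize}
It follows that $x_a$ divides $p^k$ for $a\neq0$. Also $x_a-x_b$ is a unit multiple of $x_{a-b}$, so the $x_a$ are distinct. For $c\in p^j\Lambda$, the series $[p^j](z)-x_c$ is a unit multiple of $\prod_{p^ja=c}(z-x_a)$.

Let $A$ be a finite abelian group killed by $p^k$, let $A^*$ be its character group, and set
\[
X_A=\Hom(A^*,\Lambda).
\]
For $B\subseteq A$ we regard $X_B$ as a subset of $X_A$. For $\phi\in X_A$, let $B(\phi)$ be the smallest subgroup $B$ with $\phi\in X_B$, so that $B(\phi)^*\cong\im\phi$. A character $\chi\in A^*$ defines a function $x_\chi:\phi\mapsto x_{\phi(\chi)}$.

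For $S\subseteq X_A$, let $D[S]\subseteq\Map(S,D)$ be the $D$-algebra generated by the $x_\chi$, and let $I(S)$ be the kernel of $D[X_A]\to D[S]$. The subalgebra generated by $x_{\chi_1},\ldots,x_{\chi_r}$ is a quotient of $D\powser{z_1,\ldots,z_r}/([p^k](z_i))$, by Weierstrass preparation. It is therefore closed under formal sums. In particular, $D[S]$ is generated by the $x_\chi$ for $\chi$ in any generating set of $A^*$, and it contains the functions $\phi\mapsto x_{b+\phi(\chi)}$ for $b\in\Lambda$.

\begin{lemma}\label{l:fibre}
Let $Y$ be a finite set and $R\subseteq\Map(Y,D)$ a $D$-subalgebra. Say that a monic $f\in R[z]$ \emph{defines} a subset $S\subseteq Y\times\Lambda$ if its value at each $y\in Y$ is $\prod_{(y,a)\in S}(z-x_a)$.
\begin{enumerate}
\item If $f$ defines $S$, then $R$ and the function $(y,a)\mapsto x_a$ generate a subalgebra of $\Map(S,D)$ isomorphic to $R[z]/(f)$.
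\item If in addition $f'$ defines a subset $S'\subseteq S$, then $f=f'f''$, where $f''$ defines $S\setminus S'$. The functions in $R[z]/(f)$ vanishing on $S'$ are the multiples of $f'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $h\in R[z]$ vanishes on $S$, and divide it by $f$. At each $y$ the remainder has degree less than $\deg f$ and has $\deg f$ distinct roots in the domain $D$, so it is zero. This proves (1). Applying the same argument to $f'$ gives (2).
\end{proof}

\begin{prop}\label{p:translate}
Let $\cF$ be a set of subgroups of $A$ that is closed under passage to subgroups, and put $X_{\cF}=\{\phi\mid B(\phi)\in\cF\}$. Then
\[
D\otimes_{E^0}E^0(BA)_{\cF}\cong D[X_{\cF}].
\]
This module has rank $|X_{\cF}|$. If it is free over $D$, then $E^0(BA)_{\cF}$ is free over $E^0$.
\end{prop}
\begin{proof}
If $A=\prod_i\Z/p^{k_i}$, then $E^0(BA)=E^0\powser{z_1,\ldots,z_r}/([p^{k_i}](z_i))$ by \cite[\S5]{HKR}. Lemma \ref{l:fibre} identifies $D\otimes E^0(BA)$ with $D[X_A]$, and restriction to $B$ with restriction of functions to $X_B$. The isomorphism follows because $D$ is flat. The differences $x_a-x_b$ with $a\neq b$ are units in $D[1/p]$, so $D[S][1/p]=\Map(S,D[1/p])$ for every $S$. This gives the rank. The last assertion is faithfully flat descent for finite modules over a Noetherian local ring.
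\end{proof}

The next two lemmas are the means of passing to height $1$.

\begin{lemma}\label{l:lattice}
Let $M$ be a finite free $D$-submodule of a vector space over the fraction field of $D$. A vector that lies in $M_\q$ for every prime $\q\subset D$ of height one lies in $M$.
\end{lemma}
\begin{proof}
The ring $D$ is normal, so $D=\bigcap_\q D_\q$.
\end{proof}

\begin{lemma}\label{l:prime}
Let $\q\subset D$ be a prime of height one. Then $\ell=\{a\in\Lambda\mid x_a\in\q\}$ is a cyclic subgroup, and
\[
D[X_A]_\q=\prod_\Phi D[\Phi]_\q,
\]
where $\Phi$ runs over the cosets of $\Hom(A^*,\ell)$ in $X_A$.
\end{lemma}
\begin{proof}
The set $\ell$ is a subgroup because $x_{a+b}\in(x_a,x_b)$. If $p\notin\q$ then $\ell=0$. If $p\in\q$, then $\q\cap E^0=(p)$ because $D$ is finite and flat. Thus $[p](z)$ vanishes to order exactly $p$ at $z=0$ modulo $\q$. This means that $|\ell[p]|=p$, so $\ell$ is cyclic. Finally, $x_a-x_b$ is a unit of $D_\q$ when $a-b\notin\ell$. The Chinese remainder theorem, applied in each variable, gives the decomposition.
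\end{proof}

\section{A filtration by cells}\label{s:cells}
Here we filter the functions for a homocyclic group by ideals with free quotients.

Let $F$ be a free $\Z/p^k$-module with basis $e_1,\ldots,e_r$ and let $X=\Hom(F,\Lambda)$. Fix also a finite free $\Z/p^k$-module $\Lambda'$ and a homomorphism $\theta:F\to\Lambda'$. This is the constant \'etale factor. For $\psi\in X$ we write
\[
\tilde\psi=(\psi,\theta):F\longrightarrow\Gamma=\Lambda\oplus\Lambda'.
\]

For $t=ur+l$ with $0\leq u<k$ and $1\leq l\leq r$, put $\epsilon_t=p^{k-1-u}e_l$. Let $K_t$ be the subgroup generated by $\epsilon_1,\ldots,\epsilon_t$, with $K_t=0$ for $t\leq0$. The $K_t$ form a composition series of $F$, and
\[
pK_t=K_{t-r},\qquad K_{ur}=F[p^u].
\]
Define
\[
C_t(\psi)=\tilde\psi(K_t),\qquad P(\psi)=\{t\mid C_t(\psi)\neq C_{t-1}(\psi)\}\subseteq[kr],
\]
where $[t]=\{1,\ldots,t\}$. We record two observations.
\begin{itemize}
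\item[(a)] Each element of $C_t(\psi)$ is uniquely a sum $\sum c_q\tilde\psi(\epsilon_q)$ over $q\in P(\psi)\cap[t]$, with $0\leq c_q<p$.
\item[(b)] If $t\in P(\psi)$ and $t+r\leq kr$, then $t+r\in P(\psi)$. Indeed, multiplying the relation $\tilde\psi(\epsilon_{t+r})\in C_{t+r-1}(\psi)$ by $p$ gives $\tilde\psi(\epsilon_t)\in C_{t-1}(\psi)$.
\end{itemize}

Order the subsets of $[t]$ by declaring $Q<Q'$ when the least element of their symmetric difference lies in $Q'$. For $Q\subseteq[t]$ let
\[
X^t_Q=\{\psi\mid P(\psi)\cap[t]=Q\},
\]
and define $X^t_{<Q}$ and $X^t_{\leq Q}$ in the same way. We omit the superscript when $t=kr$, and call the sets $X_P$ \emph{cells}.

\begin{prop}\label{p:cells}
Let $0\leq t\leq kr$ and $Q\subseteq[t]$.
\begin{enumerate}
\item The $D$-module $D[X^t_Q]$ is free.
\item The image of $I(X^t_{<Q})$ in $D[X^t_Q]$ is generated as an ideal by a nowhere vanishing function.
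\end{enumerate}
In particular, $I(X_{<P})/I(X_{\leq P})$ is a free $D$-module for every $P\subseteq[kr]$.
\end{prop}
\begin{proof}
We induct on $t$. For $t=0$ the claims say that $D[X]$ is free and that $I(\emptyset)$ is the unit ideal. Now let $t=ur+l\geq1$ and $Q\subseteq[t-1]$, and write
\[
S=X^{t-1}_Q,\qquad S'=X^t_Q,\qquad S''=X^t_{Q\cup\{t\}}.
\]
Then $S=S'\sqcup S''$, and
\[
X^t_{<Q}=X^{t-1}_{<Q},\qquad X^t_{<Q\cup\{t\}}=X^{t-1}_{<Q}\cup S'.
\]
We may assume that $S$ is nonempty. If $Q$ contains an index congruent to $l$ modulo $r$, then $S'$ is empty by (b) and there is nothing to prove. Assume that it does not.

Let $F'\subset F$ be generated by the $e_i$ with $i\neq l$, and let $Y\subseteq\Hom(F',\Lambda)$ be the set of restrictions of elements of $S$. We view $S$ as a subset of $Y\times\Lambda$, the second coordinate being $\psi(e_l)$. For $\psi\in S$ and $s<t$, observation (a) shows that $C_s(\psi)$ depends only on $y=\psi|_{F'}$. We denote it by $C_s(y)$, and we write $\tilde y=(y,\theta|_{F'})$.

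We claim that the fibres of $S$ and $S'$ over $y$ are
\begin{align*}
S_y&=\{a\in\Lambda\mid p^{k-u}(a,\theta(e_l))\in C_{t-r-1}(y)\},\\
S'_y&=\{a\in\Lambda\mid p^{k-u-1}(a,\theta(e_l))\in C_{t-1}(y)\}.
\end{align*}
The first condition is vacuous when $u=0$, and otherwise it is necessary because $t-r\notin Q$. Conversely, suppose that it holds, and let $\psi'$ extend $y$ with $\psi'(e_l)=a$. Multiplying by powers of $p$ gives $\tilde\psi'(\epsilon_s)\in C_{s-1}(y)$ for all $s<t$ congruent to $l$. For the other $s$ we have $\epsilon_s\in F'$. Induction on $s$ now gives $C_s(\psi')=C_s(y)$ for $s<t$, so $\psi'\in S$. The second condition implies the first, and says in addition that $t\notin P(\psi')$. This proves the claim.

Both conditions have the form $p^w(a,\theta(e_l))\in C_s(y)$, where $K_s\subseteq p^wF$. For $q\in Q\cap[s]$ choose $\eta_q\in F'$ with $p^w\eta_q=\epsilon_q$. By (a), the elements
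\[
b+\sum_{q\in Q\cap[s]}c_q\tilde y(\eta_q),\qquad b\in\Gamma[p^w],\quad 0\leq c_q<p,
\]
list the set $\{\gamma\in\Gamma\mid p^w\gamma\in C_s(y)\}$ without repetition. Their $\Lambda'$-components do not depend on $y$. Keep those indices $(b,(c_q))$ for which this component is $\theta(e_l)$. We obtain finitely many pairs $(b_i,\chi_i)\in\Lambda\times F'$, independent of $y$, such that the elements $b_i+y(\chi_i)$ list the fibre without repetition. The polynomial
\[
\prod_i\big(z-x_{b_i+y(\chi_i)}\big)
\]
has coefficients in $D[Y]$. Thus $S$ and $S'$ are defined, in the sense of Lemma \ref{l:fibre}, by monic polynomials $f,f'\in D[Y][z]$, and $S''$ is defined by $f/f'$.

It follows that $D[S]$, $D[S']$ and $D[S'']$ are free over $D[Y]$, the first of positive rank. Since $D[S]$ is free over $D$ by induction, so is its summand $D[Y]$. This proves (1).

For (2), let $\delta$ be a nowhere vanishing generator of the image of $I(X^{t-1}_{<Q})$ in $D[S]$. Its restriction to $S'$ is the required generator for $Q$. A multiple $\delta h$ vanishes on $S'$ exactly when $h$ is a multiple of $f'$. So the restriction of $\delta f'$ to $S''$, which vanishes nowhere, is the required generator for $Q\cup\{t\}$.
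\end{proof}

\section{Reduction to height $1$}\label{s:height1}
We keep the notation of Section \ref{s:cells}. Our aim is to show that the cells can be reordered without changing the quotients.

\begin{definition}
A subset $S\subseteq X$ is \emph{closed} if $\psi'\in S$ whenever $\psi\in S$ and $|C_t(\psi')|\leq|C_t(\psi)|$ for all $t$.
\end{definition}

A closed set is a union of cells. The order on cells is the lexicographic order on the sequences $(|C_1|,|C_2|,\ldots)$, so the sets $X_{<P}$ and $X_{\leq P}$ are closed.

\begin{lemma}\label{l:basis}
For any subgroup $K\subseteq F$ there is a basis $f_1,\ldots,f_r$ of $F$ such that $K$ and all of the $K_t$ have the form $\bigoplus_i\langle p^{m_i}f_i\rangle$.
\end{lemma}
\begin{proof}
The preimages of the $K_t$ in $\Z_p^r$ belong to the standard lattice chain in $\Q_p^r$. Its stabilizer $\mathcal I\subset GL_r(\Z_p)$ is an Iwahori subgroup. The Bruhat decomposition \cite{IM} says that $GL_r(\Q_p)$ is the union of the double cosets $\mathcal I\,d\,GL_r(\Z_p)$, where $d$ is a diagonal matrix of powers of $p$. So the preimage of $K$ is $gd\,\Z_p^r$ for some such $d$ and some $g\in\mathcal I$. Take $f_i=ge_i$.
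\end{proof}

\begin{prop}\label{p:local}
Let $S$ and $S'$ be closed subsets of $X$, and let $\q\subset D$ be a prime of height one. Then
\[
I(S\cap S')_\q=I(S)_\q+I(S')_\q.
\]
\end{prop}
\begin{proof}
By Lemma \ref{l:prime} we may work on a single coset $\Phi=\psi_0+\Hom(F,\ell)$, where $\ell$ is cyclic. The kernel $K$ of the map $F\to\Gamma/\ell$ induced by $\tilde\psi$ is the same for all $\psi\in\Phi$. Choose a basis as in Lemma \ref{l:basis}, and write $K\cap K_t=\bigoplus_i\langle p^{m_{i,t}}f_i\rangle$. The group $\tilde\psi(K\cap K_t)$ lies in the cyclic $p$-group $\ell$, so for $\psi\in\Phi$ we have
\begin{equation}\label{e:order}
|C_t(\psi)|=[K_t:K\cap K_t]\cdot\max_i\ \ord\big(p^{m_{i,t}}\tilde\psi(f_i)\big).
\end{equation}

List the elements of $\psi_0(f_i)+\ell$ as $a_{i,0},a_{i,1},\ldots$ in such a way that the order of $(a_{i,j},\theta(f_i))\in\Gamma$ is nondecreasing in $j$. This identifies $\Phi$ with the grid $\{0,\ldots,|\ell|-1\}^r$, which we give the product order. By \eqref{e:order}, each $|C_t|$ is a nondecreasing function on the grid. Hence a closed set meets $\Phi$ in a downward closed subset.

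The polynomials
\[
N_\beta=\prod_{i=1}^r\prod_{j<\beta_i}(x_{f_i}-x_{a_{i,j}}),\qquad\beta\in\Phi,
\]
form a $D$-basis of $D[\Phi]$, by Lemma \ref{l:fibre}. The function $N_\beta$ is nonzero at $\beta'$ exactly when $\beta'\geq\beta$. If $T\subseteq\Phi$ is downward closed, then the functions vanishing on $T$ are precisely the combinations of the $N_\beta$ with $\beta\notin T$. Indeed, these vanish on $T$, and a combination that involves some $\beta\in T$ is nonzero at a minimal such $\beta$. Applying this description to $S\cap\Phi$, $S'\cap\Phi$ and their intersection proves the proposition.
\end{proof}

\begin{thm}\label{t:closed}
If $Z\subseteq X$ is closed, then $D[Z]$ is a free $D$-module.
\end{thm}
\begin{proof}
The ring $D[Z]$ has a finite filtration whose quotients are the modules
\[
M'_P=I(Z\cap X_{<P})/I(Z\cap X_{\leq P}),\qquad X_P\subseteq Z.
\]
Restriction identifies $M'_P$ with the image of $I(Z\cap X_{<P})$ in $\Map(X_P,D)$. It contains the image $M_P$ of $I(X_{<P})$, which is free by Proposition \ref{p:cells}.

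Let $\q$ be a prime of height one. Proposition \ref{p:local} gives
\[
I(Z\cap X_{<P})_\q=I(Z)_\q+I(X_{<P})_\q,
\]
and $I(Z)$ restricts to zero on $X_P$. Therefore $(M'_P)_\q=(M_P)_\q$. By Lemma \ref{l:lattice} we have $M'_P=M_P$, so all of the quotients are free.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $A=\prod_{i=1}^r\Z/p^{k_i}$ and choose $k\geq\max k_i$. Identify $A^*$ with the subgroup of $F$ generated by the elements $\chi_i=p^{k-k_i}e_i$. Take $\Lambda'=F$ and $\theta(e_i)=p^{k_i}e_i$, so that $\ker\theta=A^*$. Let $\pi:X\to X_A$ be restriction.

For $\psi\in X$ and $0\leq u\leq k$ we have
\[
|C_{ur}(\psi)|=|\theta(F[p^u])|\cdot|\psi(A^*[p^u])|.
\]
The group $\psi(A^*[p^u])$ is dual to the image of $B(\pi\psi)$ in $A/p^uA$. Since $\cF$ is a closed family, $Z=\pi^{-1}(X_{\cF})$ is a closed subset of $X$. Thus $D[Z]$ is free by Theorem \ref{t:closed}.

A point of $Z$ over $\phi\in X_{\cF}$ is a choice, for each $i$, of an element $a_i\in\Lambda$ with $p^{k-k_i}a_i=\phi(\chi_i)$. These choices are defined by the Weierstrass polynomials of the series $[p^{k-k_i}](z)-x_{\chi_i}$ over the complete local ring $D[X_{\cF}]$. By $r$ applications of Lemma \ref{l:fibre}, $D[Z]$ is free of positive rank over $D[X_{\cF}]$. So $D[X_{\cF}]$ is a summand of a free $D$-module, and hence is free.

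A closed family is closed under passage to subgroups, so Proposition \ref{p:translate} applies. Pontryagin duality identifies $X_{\cF}$ with the set of homomorphisms $\Z_p^n\to A$ with image in $\cF$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Put $S=X_{\cF}$ and $S^c=X_A\setminus S$. The ring $D[X_A]$ is a tensor product of algebras $D[z]/(f)$ with $f$ monic. It therefore has a linear form $\lambda$ for which the pairing $\lambda(gh)$ is perfect. By Theorem A the ideal $I(S)$ is a $D$-module summand, so its orthogonal complement is a summand too. The orthogonal complement of an ideal is its annihilator, which here is $I(S^c)$. Hence $D[S^c]$ is free.

On class functions, the transfer from $B$ multiplies by $[A:B]$ and extends by zero from $X_B$ to $X_A$ \cite[Theorem D]{HKR}. Thus $D\otimes I_{\cF}\subseteq I(S^c)$, with equality after inverting $p$. So $D[S^c]$ is the quotient of $D\otimes(E^0(BA)/I_{\cF})$ by its $p$-power torsion. The formation of this quotient commutes with the faithfully flat extension $E^0\to D$, and the result follows by descent.
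\end{proof}

\section{Subgroups of bounded rank}\label{s:rank}
The quotients of the filtration by order admit more operators than $E^0(BA)$ itself. We use them to pass from order to rank when $pA$ is cyclic.

Let $Z_m\subseteq X_A$ be the set of $\phi$ with $|\im\phi|\leq p^m$, and put
\[
M_m=I(Z_{m-1})/I(Z_m)\subseteq\Map(Z_m\setminus Z_{m-1},D).
\]
This is the kernel of the surjection $D[Z_m]\to D[Z_{m-1}]$, so it is free by Theorem A. For $\phi\in Z_m\setminus Z_{m-1}$ let
\[
g_\phi(z)=\prod_{a\in\im\phi}(z-x_a).
\]
The coefficients of $g$ are functions on $Z_m\setminus Z_{m-1}$. They are pulled back from Strickland's scheme of subgroups of order $p^m$ \cite{StricklandSub}.

\begin{prop}\label{p:sub}
Multiplication by each coefficient of $g$ preserves $M_m$.
\end{prop}
\begin{proof}
By Lemmas \ref{l:lattice} and \ref{l:prime}, we may localize at a prime of height one and work on one coset $\Phi$ of $\Hom(A^*,\ell)$. The kernel $K$ of $A^*\to\Lambda/\ell$ is the same for all $\phi\in\Phi$. If $|\im\phi|=p^m$, then $\phi(K)$ is the unique subgroup $\ell'\subseteq\ell$ of order $p^m/[A^*:K]$. Consequently
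\[
g_\phi(z)=\prod_{\chi}\prod_{b\in\ell'}(z-x_{b+\phi(\chi)}),
\]
where $\chi$ runs over a fixed set of representatives of $A^*/K$. The right side has coefficients in $D[\Phi]$, over which this factor of $(M_m)_\q$ is a module.
\end{proof}

\begin{cor}
Let $A=V\times\Z/p^k$ with $V$ elementary abelian, and let $\cF$ be the set of subgroups of rank at most $s$. Then $E^0(BA)_{\cF}$ is a free $E^0$-module.
\end{cor}
\begin{proof}
We have $X_A=X_V\times\Lambda$ and $D[X_A]=D[X_V][z]/(f)$, where $f=\prod_{a\in\Lambda}(z-x_a)$. In this proof $Z_s$, $M_s$ and $g$ refer to $V$. The set $X_{\cF}$ lies between $Z_{s-1}\times\Lambda$ and $Z_s\times\Lambda$. The ring $D[Z_{s-1}\times\Lambda]=D[Z_{s-1}][z]/(f)$ is free by Theorem A. So it suffices to show that the kernel of the map from $D[X_{\cF}]$ onto this ring is free. The kernel is the image of $M_s[z]$ in the functions on
\[
S=X_{\cF}\cap\big((Z_s\setminus Z_{s-1})\times\Lambda\big).
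\]

If $C=\im\phi$ is elementary abelian of rank $s$, then $\langle C,a\rangle$ has rank $s$ exactly when $a=0$ or $p^ja\in C\setminus\{0\}$ for some $0\leq j<k$. Let $R$ be the algebra of functions on $Z_s\setminus Z_{s-1}$ generated by $D[X_V]$ and the coefficients of $g$, and write $g(z)=zh(z)$. Then $S$ is defined by the Weierstrass polynomial $G\in R[z]$ of the series
\[
z\prod_{j=0}^{k-1}h\big([p^j](z)\big).
\]
By Proposition \ref{p:sub}, $M_s$ is an $R$-module, so we can divide elements of $M_s[z]$ by $G$ with remainder. As in Lemma \ref{l:fibre}, a remainder vanishing on $S$ is zero. The kernel is therefore a direct sum of $\deg G$ copies of $M_s$.
\end{proof}

\begin{remark}
A closed family in $(\Z/p^2)^2$ that contains a cyclic group of order $p^2$ also contains $(\Z/p)^2$. Thus the cyclic subgroups do not form a closed family, and Theorem A does not apply to them.
\end{remark}

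\section{Homological dimension}\label{s:dim}
In this section we prove Theorem B. We factor the $p^k$-series as in the last proof, this time over $BP_*$.

Let $I_s=(v_0,\ldots,v_{s-1})\subset BP_*$, where $v_0=p$. All power series in this section are homogeneous. For a graded $BP_*$-module $M$, put
\[
M\langle z\rangle=M\otimes_{BP_*}BP_*(\mathbb{CP}^\infty)=\bigoplus_{i\geq0}M\beta_i.
\]
The orientation $z$ acts by $z\beta_i=\beta_{i-1}$ and $z\beta_0=0$. For any space $Y$, the Gysin sequence of the circle bundle $Y\times B\Z/p^k\to Y\times\mathbb{CP}^\infty$ gives, up to suspensions, a short exact sequence
\begin{equation}\label{e:gysin}
0\to\coker\,[p^k](z)\to BP_*(Y\times B\Z/p^k)\to\ker\,[p^k](z)\to0,
\end{equation}
in which $[p^k](z)$ acts on $BP_*(Y)\langle z\rangle$. Define
\[
H_s=BP_*\langle x_1,\ldots,x_s\rangle\big/\big([p](x_1),\ldots,[p](x_s)\big).
\]
Up to suspension, $H_s$ is the $s$th tensor power of $\widetilde{BP}_*(B\Z/p)$. We rely on Hanke's refinement of the calculation of Johnson and Wilson \cite{JW}.

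\begin{thm}\label{t:hanke}\cite{Hanke}
For $p$ odd, the $BP_*$-module $BP_*(B(\Z/p)^m)$ is a direct sum of suspensions of the modules $H_s$ with $0\leq s\leq m$, and $H_m$ occurs.
\end{thm}

The filtration in the next lemma is due to Johnson and Wilson. We include a proof because we also need the ring $L_s$, which is the analogue over $BP_*$ of Drinfeld's ring of level structures.

\begin{lemma}\label{l:level}
There is a quotient $L_s$ of $BP_*\powser{x_1,\ldots,x_s}/([p](x_i))$, complete and separated for the ideal $J=(x_1,\ldots,x_s)$, with the following properties.
\begin{enumerate}
\item We have $\gr_JL_s=(BP_*/I_s)[x_1,\ldots,x_s]$.
\item The ring $L_s$ acts on $H_s$. There is an exhaustive filtration $0=F_{-1}\subset F_0\subseteq F_1\subseteq\cdots$ of $H_s$ with $JF_d\subseteq F_{d-1}$, whose quotients are free over $BP_*/I_s$, and with $F_0\neq0$.
\item In $L_s\powser{z}$ there is a factorization $[p](z)=z\,h(z)\,\sigma(z)$, where
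\[
h(z)=\prod_{0\neq c\in\F_p^s}(z-x_c),\qquad\sigma(z)\equiv v_s\mod(J,z).
\]
Here $x_c$ is the formal sum of the $[c_i](x_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First we deduce (3) from (1). By (1), $L_s$ is a domain and the $x_c$ are distinct, since their linear terms are distinct. They are roots of $[p](z)$, so $zh(z)$ divides $[p](z)$. Modulo $J$ we have $zh(z)=z^{p^s}$ and $[p](z)=v_sz^{p^s}+\cdots$, which gives the congruence for $\sigma$.

Next, multiplication by $zh(z)$ on $H_s\langle z\rangle$ is surjective. More generally:
\begin{itemize}
\item[($*$)] A homogeneous series in $BP_*\powser{x_1,\ldots,x_s,z}$ with nonzero image in $\F_p[x_1,\ldots,x_s,z]$ acts surjectively on $H_s\langle z\rangle$.
\end{itemize}
Indeed, $H_s\langle z\rangle$ is bounded below and of finite type, so by Nakayama's lemma we may tensor over $BP_*$ with $\F_p$. The result is the graded dual of the domain $\F_p[x_1,\ldots,x_s,z]$, on which every nonzero homogeneous polynomial acts surjectively.

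Now we prove (1) and (2) by induction, starting from $L_0=H_0=F_0=BP_*$. Put $z=x_{s+1}$ and $L_{s+1}=L_s\powser{z}/(\sigma)$. The initial form of $\sigma$ for the $(J,z)$-adic filtration is the non-zero-divisor $v_s$, which gives (1) and shows that $(\sigma)$ is closed. Since $zh(z)$ acts surjectively,
\[
H_{s+1}=H_s\langle z\rangle/[p](z)=H_s\langle z\rangle/\sigma(z),
\]
and this is an $L_{s+1}$-module. Filter $H_s\langle z\rangle$ by the submodules $\sum_{i+j=d}F_i\beta_j$. On the associated graded module, which is free over $BP_*/I_s$, the series $\sigma$ acts as the injective map $v_s$. So the induced filtration of the cokernel satisfies (2).
\end{proof}

\begin{prop}\label{p:onevariable}
Consider the action of $[p^k](z)$ on $H_s\langle z\rangle$. Its kernel has projective dimension at most $s$. Its cokernel has projective dimension at most $s+1$ and contains a copy of $BP_*/I_{s+1}$.
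\end{prop}
\begin{proof}
Substituting $[p^j](z)$ into Lemma \ref{l:level}(3) for $j=0,\ldots,k-1$ gives $[p^k](z)=G(z)\Psi(z)$, where
\[
G(z)=z\prod_{j=0}^{k-1}h\big([p^j](z)\big),\qquad\Psi(z)=\prod_{j=0}^{k-1}\sigma\big([p^j](z)\big).
\]
Over $\F_p$ the formal group law is additive and $[p^j](z)=0$ for $j\geq1$. So $G$ reduces to a product of nonzero linear forms, and it acts surjectively by ($*$).

The series $\Psi$ acts as $v_s^k$ on the associated graded module of $H_s\langle z\rangle$. Hence it is injective, and its cokernel has an exhaustive filtration whose quotients are free over $BP_*/(I_s,v_s^k)$, the first being nonzero. By Auslander's lemma \cite{Auslander}, a module with an exhaustive increasing filtration whose quotients have projective dimension at most $d$ has projective dimension at most $d$. Thus
\[
\pd H_s\langle z\rangle\leq s,\qquad\pd\coker\Psi\leq s+1.
\]
The element $v_s^{k-1}$ of $BP_*/(I_s,v_s^k)$ generates a copy of $BP_*/I_{s+1}$.

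Since $G$ is surjective, $\coker\,[p^k](z)=\coker\Psi$. Since $\Psi$ is injective, $\ker\,[p^k](z)=\ker G$. The latter is the kernel of a surjection between modules of projective dimension at most $s$, so it has projective dimension at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply \eqref{e:gysin} with $Y=B(\Z/p)^m$. The operator $[p^k](z)$ depends only on the $BP_*$-module structure of $BP_*(Y)$, so it respects the decomposition of Theorem \ref{t:hanke}. By Proposition \ref{p:onevariable}, both ends of the sequence have projective dimension at most $m+1$. The same is then true of $BP_*(BA)$.

The summand $H_m$ contributes a submodule $BP_*/I_{m+1}$ of $BP_*(BA)$. By the Koszul resolution,
\[
\Tor^{BP_*}_{m+1}\big(BP_*(BA),BP_*/I_{m+1}\big)
\]
is the set of elements of $BP_*(BA)$ killed by $I_{m+1}$, so it is nonzero. The projective dimension is therefore exactly $m+1$.
\end{proof}

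\end{document}
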